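\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Acims of nonlinear Lorenz maps]{Absolutely Continuous Invariant Measures of Lorenz Maps with Bounded Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Lorenz map such that $\log f'$ is Lipschitz on each branch. No expansion is assumed. We prove that $f$ has an absolutely continuous invariant probability measure (acim) exactly in three cases: its periodic points have positive Lebesgue measure; it renormalizes to a circle homeomorphism which is absolutely continuously conjugate to an irrational rotation; or it renormalizes to a transitive map with overlapping branch images and no neutral periodic orbit. This extends the theorem of Ding, Fan and Yu from linear to nonlinear branches. The criterion fails if a branch may have one corner: some transitive Lorenz map with three linear pieces has only repelling periodic orbits and no acim.
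\end{abstract}

\maketitle

\section{Introduction}

A {\em Lorenz map} is a map $f$ of $I=[0,1]$ which has one discontinuity $c\in(0,1)$, is continuous and strictly increasing on either side of it, and satisfies $f(c-)=1$, $f(c+)=0$. These maps describe first returns in geometric models of the Lorenz flow. We ask when $f$ has an absolutely continuous invariant probability measure (acim).

The answer is positive if $f$ is piecewise smooth and {\em eventually expanding}, that is, $\inf (f^n)'>1$ for some $n$ \cite{LY,W}. Ding, Fan and Yu \cite{DFY} settled the case of two linear branches: an acim exists if and only if $f(0)\le f(1)$. When $f(0)=f(1)$ the map is conjugate to a rotation. When $f(0)<f(1)$ it is eventually expanding, even if one slope is less than $1$. Cui and Ding \cite{CD} then described the renormalizations of these maps. Both papers rely on the fact that the derivative along an orbit depends only on the number of visits to each side of $c$.

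We remove the assumption of linearity. Let $\cL$ be the class of Lorenz maps such that $f'>0$ and $\log f'$ is Lipschitz on $[0,c)$ and on $(c,1]$. It contains all Lorenz maps whose branches extend to $C^2$ diffeomorphisms of closed intervals.

The map $f$ also acts on one-sided points $x\pm$, and we count the orbits of $c\pm$ among the periodic orbits when they are periodic. The {\em multiplier} of an orbit of period $m$ is the value of $(f^m)'$ on it. The orbit is {\em neutral} if its multiplier is $1$. The map is {\em transitive} if the orbit of every open interval is dense. A {\em renormalization} of $f$ is a first return map $\tilde f$ to an interval $(u,v)\ni c$ which equals $f^\ell$ on $(u,c)$, equals $f^r$ on $(c,v)$, and extends to a Lorenz map of $[u,v]$. We allow all $\ell,r\ge1$, so $f$ is a renormalization of itself.

\medskip
\noindent{\bf Theorem A.} {\it A map $f\in\cL$ has an acim if and only if one of the following holds.
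\begin{enumerate}
\item The periodic points of $f$ have positive Lebesgue measure.
\item $f$ has a renormalization with $\tilde f(u)=\tilde f(v)$ which is conjugate to an irrational rotation by an absolutely continuous homeomorphism.
\item $f$ has a transitive renormalization with $\tilde f(u)<\tilde f(v)$ and no neutral periodic orbit.
\end{enumerate}
Cases (2) and (3) exclude each other. In either of them, exactly one acim gives no mass to periodic points.}
\medskip

For linear branches these are the three cases in which \cite{DFY} finds an acim. Case (2) is the classical question of the regularity of the conjugacy for circle homeomorphisms, which we do not pursue. Case (3) rests on the next theorem, where $\lambda(\mu)=\int\log f'\,d\mu$ is the Lyapunov exponent.

\medskip
\noindent{\bf Theorem B.} {\it Let $f\in\cL$ be transitive with $f(0)<f(1)$. Then $\lambda(\mu)>0$ for every non-atomic ergodic measure $\mu$, and $f$ has finitely many neutral periodic orbits. Moreover, the following are equivalent:
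\begin{enumerate}
\item[(a)] $f$ has an acim;
\item[(b)] $f$ has no neutral periodic orbit;
\item[(c)] $f$ is eventually expanding.
\end{enumerate}
The acim is then unique, and its density has bounded variation and is bounded away from zero.}
\medskip

The closest result we know is due to Homburg \cite{Ho}. He proved that a {\em continuous} multimodal map with $\log|f'|$ Lipschitz is eventually expanding if and only if it is at most finitely renormalizable and all its periodic orbits are hyperbolic repelling. Ma\~n\'e's theorem \cite{Ma} gives hyperbolicity only for orbits that stay away from $c$. From \cite{Ho} we take the plan of controlling the multipliers of long periodic orbits and making the distortion small through an estimate of Lebesgue measure. However, \cite{Ho} uses the contraction principle for continuous maps, which fails for Lorenz maps, so our estimates are different.

Galeeva, Martens and Tresser \cite{GMT} conjectured that a continuous piecewise linear map with only hyperbolic repelling periodic orbits is eventually expanding. It is natural to hope, likewise, that Theorems A and B hold when $f'$ has finitely many jumps. They fail with a single jump.

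\medskip
\noindent{\bf Theorem C.} {\it There is a transitive Lorenz map with $f(0)<f(1)$, made of three linear pieces with slopes $4$, $1/4$ and $1$, such that every periodic orbit has multiplier at least $4$ and there is no acim.}
\medskip

Section 2 contains the tools. Section 3 studies measures with non-positive exponent. Theorems B and A are proved in Section 4, and Theorem C in Section 5.

\section{Preliminaries}

In Sections 2--4, $f\in\cL$ and $L$ is a Lipschitz constant of $\log f'$. We put
$$D=e^L,\qquad K=2D^2,\qquad C=KD.$$
Lebesgue measure is written $|\cdot|$, and $f$ is left undefined at $c$. Left and right may be exchanged by the reflection $x\mapsto1-x$. A measure {\em charges} a set if it gives it positive mass.

\subsection{Distortion and homtervals}

If $f^n$ is continuous on an interval $T$, its distortion on $T$ satisfies
\begin{equation}\label{dist}
\sup_{x,y\in T}\frac{(f^n)'(x)}{(f^n)'(y)}\le\exp\Big(L\sum_{i<n}|f^i(T)|\Big).
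\end{equation}
If $f^n(T)\subset Y$ and $f^i(T)\cap Y=\emptyset$ for $0<i<n$, then $T,\dots,f^{n-1}(T)$ are pairwise disjoint. Thus {\em first entry maps and first return maps have distortion at most $D$} on such intervals.

A {\em homterval} is an open interval none of whose images contains $c$. An interval on which some iterate is continuous, and which it maps into itself, is a homterval. If a homterval $T$ meets $f^n(T)$, then $f^n$ is an increasing self-map of the interval $\bigcup_kf^{kn}(T)$. Hence a recurrent point in a homterval is periodic. In particular, a non-atomic ergodic measure charges no homterval.

\subsection{Nice intervals}

Following Martens \cite{Mar}, we call $U=(u,v)\ni c$ {\em nice} if the orbits of $u$ and $v$ never enter $U$. Let $R$ be the first return map to $U$. A {\em branch} is a component of the set of points of $U\setminus\{c\}$ with a given return time. It is {\em central} if $c$ is one of its endpoints.

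\begin{lemma}\label{nice}
A branch in $(c,v)$ has an image of the form $(y,v)$, and a branch in $(u,c)$ has an image of the form $(u,y)$. Non-central branches are mapped onto $U$. The same holds for each component of the set of points outside $U$ with a given first entry time, unless it contains $0$ or $1$.
\end{lemma}

\begin{proof}
Let $t\ne c$ be an endpoint of such an interval, and let $r$ be its return or entry time. By maximality $f^i(t)\in\partial U$ for some $0\le i\le r$. Since $U$ is nice, $f^r(t)\notin U$, so $f^r(t)\in\partial U$. Finally, $f^r$ is increasing.
\end{proof}

Given a measurable set $A$ with $f(A)\subset A$, write $e(T)=|T\setminus A|/|T|$. If $f^n$ maps $T$ onto $T'$ with distortion at most $D$, then
\begin{equation}\label{push}
|T'\setminus A|\le|T'\setminus f^n(A\cap T)|\le D\,e(T)\,|T'|.
\end{equation}

\begin{lemma}\label{dense}
Let $x\in(0,1)$ be a density point of $A$ which lies in the closure of no homterval. Suppose that the orbit of $x$ enters nice intervals $U_n$, with first entry times tending to infinity. Then $e(U_n)\to0$.
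\end{lemma}

\begin{proof}
The first entry intervals $T_n\ni x$ shrink to $x$, since otherwise a one-sided neighbourhood of $x$ would be a homterval. So $e(T_n)\to0$. Apply Lemma \ref{nice} and \eqref{push}.
\end{proof}

\subsection{Lyapunov exponent and entropy}

Let $\mu$ be ergodic and $\mu(Y)>0$. Suppose that a typical orbit can be cut into consecutive blocks, each containing exactly one visit to $Y$, and that the derivative along each block is at least $\sigma>1$. Then $\lambda(\mu)\ge\mu(Y)\log\sigma$ by the ergodic theorem. All our lower bounds on exponents are obtained in this way.

We use three known facts. Here $h(\mu)$ denotes entropy.
\begin{enumerate}
\item[(F1)] If $\nu$ is an acim and the partition $\{[0,c),(c,1]\}$ is a one-sided generator, then $h(\nu)=\lambda(\nu)$. If this number is zero, then $f$ is injective on a set of full measure. This is Rokhlin's formula; see \cite{Le}.
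\item[(F2)] If $\mu$ is ergodic and $h(\mu)=\lambda(\mu)>0$, then $\mu$ is an acim whose density is bounded away from zero on some interval. This is a case of Dobbs's theorem for piecewise $C^{1+\alpha}$ maps with discontinuities \cite[\S1.2]{Do}.
\item[(F3)] If $f$ is eventually expanding, it has an acim with density of bounded variation \cite{LY,W}.
\end{enumerate}

\begin{lemma}\label{comp}
Let $\nu$ be an acim giving no mass to periodic points, with ergodic components $\mu_x$. For $\nu$-almost every $x$, the point $x$ lies in the closure of no homterval, $\mu_x$ is non-atomic, and $h(\mu_x)=\lambda(\mu_x)\ge0$.
\end{lemma}

\begin{proof}
By recurrence, the union of all homtervals is $\nu$-null, and its components have countably many endpoints. Two points with the same itinerary bound a homterval, so the partition in (F1) generates. Apply (F1) to the restriction of $\nu$ to each invariant set of positive measure.
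\end{proof}

\subsection{Transitive Lorenz maps}

The last assertion below is known as strong transitivity; compare \cite{CO}.

\begin{lemma}\label{trans}
Let $f$ be transitive.
\begin{enumerate}
\item There is no homterval. Hence all multipliers are at least $1$, and there are finitely many periodic orbits of each period.
\item A one-sided periodic point of period $m$ has a preimage under $f^m$ other than itself.
\item Finitely many images of any open interval cover $I$ up to a finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Baire's theorem, every interval contains a point with a dense orbit.

(2) By (1), $f^m$ moves nearby points away from the periodic point. If the latter had no other preimage, it would have arbitrarily small one-sided neighbourhoods $N$ with $f^{-m}(N)\subset N$. Then $\bigcup_nf^{-n}(N)$ would not be dense.

(3) Let $T\subset(0,1)$ be an open interval and $\Omega=\bigcup_nf^n(T)$. By (1), $\Omega$ has a component $\Omega_0\ni c$. Each half of $\Omega_0\setminus\{c\}$ has a first image that meets $\Omega_0$, and this image lies in $\Omega_0$. So the orbit of $\Omega_0$ is a finite union of intervals. It is dense, hence $I\setminus\Omega$ is finite.

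Let $E$ be the finite set of one-sided points having no one-sided neighbourhood inside some $f^n(T)$. Preimages of points of $E$ lie in $E$. Transitivity forces $f(0)\le f(1)$, so every one-sided point has a preimage. Thus $E$ consists of periodic orbits without further preimages, and $E=\emptyset$ by (2). Compactness finishes the proof.
\end{proof}

\section{Measures with non-positive exponent}

Transitivity is not assumed in this section. Let $\mu$ be a non-atomic ergodic measure with support $S$. It charges both sides of $c$. Its {\em hole} $[a,b]$ is the largest closed interval of $\mu$-measure zero containing $c$; possibly $a=b=c$. All intervals $(z,a)$ and $(b,z)$ are charged, so none is a homterval.

\subsection{Nice intervals around the hole}

\begin{lemma}\label{alt}
One of the following holds.
\begin{enumerate}
\item[(i)] There are nice intervals containing $[a,b]$ and shrinking to it.
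\item[(ii)] There are $u<a$ and $v>b$ such that the first return map $g$ to $(u,v)$ is a single iterate of $f$ on each of $(u,a)$ and $(b,v)$, with $g(a-)=v$, $g(b+)=u$ and $g(v)\le g(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an open interval $B\supset[a,b]$, consider the open set of points whose orbit enters $B$. Its complement is forward invariant. Let $U_B$ be its component containing $B$. If $U_B$ shrinks to $[a,b]$ with $B$, then (i) holds. Otherwise $\bigcap_BU_B$ has endpoints $u_0\le a$ and $v_0\ge b$ with, say, $u_0<a$. Put $Y=(u_0,a)\cup(b,v_0)$. Then
\begin{equation}\label{enter}
\text{the orbit of every point of $Y$ enters every $B$.}
\end{equation}

In particular every point of $(u_0,a)$ returns to $U_B$. Its orbit avoids the boundary of $U_B$ before that time. So the return time is locally constant, hence constant, on $(u_0,a)$. It is nondecreasing as $B$ shrinks, and it is bounded because some point of $(u_0,a)$ returns to $(u_0,a)$. Thus it equals a fixed $\ell$ for all small $B$, and $f^\ell(u_0,a)\subset[u_0,v_0]$.

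If $f^\ell(a-)\le b$, then almost every point of $(u_0,a)$ stays there under the increasing map $f^\ell$, and is periodic by recurrence. This is impossible, so $v:=f^\ell(a-)>b$ and $v_0>b$. The same argument now gives a return time $r$ on $(b,v_0)$, with $u:=f^r(b+)<a$.

Let $g$ be the resulting map on $Y$. It has no fixed point, by \eqref{enter}. Since neither part of $Y$ is a homterval, $g(y)>y$ on the left part and $g(y)<y$ on the right part. So $g$ maps $(u,a)\cup(b,v)$ into $(u,v)$.

Suppose that $g(u)<y^*<g(v)$ for some $y^*$. For $y\in(u,v)$ let $\psi(y)$ be the preimage of $y$ in $(b,v)$ if $y<y^*$, and its preimage in $(u,a)$ otherwise. The values of $\psi$ stay away from $u$ and $v$. Therefore those of $\psi^2$ also stay away from $a$ and $b$. An accumulation point of a $\psi$-orbit then has its whole $g$-orbit in a compact subset of $Y$, contrary to \eqref{enter}.
\end{proof}

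\begin{lemma}\label{rot}
Assume (ii). Suppose that $\lambda(\mu)=0$, or that $\lambda(\mu)\le0$ and $f$ has no homterval. Then $S$ contains an interval.
\end{lemma}

\begin{proof}
The map $g$ is injective and preserves cyclic order. So $y\mapsto\mu(u,y)/\mu(u,v)$ semiconjugates it to a rotation, which is irrational. Put $\chi=\lambda(\mu)/\mu(u,v)$. The Denjoy--Koksma inequality \cite{He} gives a constant $V$ such that
$$|\log(g^q)'(y)-q\chi|\le V$$
whenever $q$ is the denominator of a convergent of the rotation number and $g^q(y)$ is defined.

Call a component of $(u,v)\setminus S$ a gap. Every gap other than $(a,b)$ is mapped onto a gap. Every gap other than $(g(v),g(u))$ is the image of a gap. No gap is periodic, so lengths tend to zero along an infinite chain of images or of preimages. Since $\chi\le0$, we have $(g^q)'\le e^V$, which excludes infinite chains of preimages. Infinite chains of images are excluded by $(g^q)'\ge e^{-V}$ if $\chi=0$, and otherwise by the absence of homtervals. So all gaps belong to one finite chain ending at $(a,b)$, and $S$ contains an interval.
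\end{proof}

\subsection{Slow periodic orbits}

A periodic orbit is {\em slow} if it does not contain $c\pm$ and its multiplier is at most $K$.

\begin{lemma}\label{slow}
Assume (i) and $\lambda(\mu)\le0$. Then there are slow orbits of arbitrarily large period which are disjoint from $[a,b]$.
\end{lemma}

\begin{proof}
Suppose that the periods of such orbits are bounded. They cannot accumulate at $a$, since some iterate would then map an interval $(z,a)$ onto itself. The same holds at $b$. So there is a nice $U=(u,v)\supset[a,b]$ whose closure meets none of them. We will show that $\lambda(\mu)>0$.

In this proof, replace each branch by the components of its part outside $[a,b]$, and call these central if they end at $a$ or $b$. A non-central branch is mapped onto $U$, so its closure contains a fixed point. The orbit of this point avoids $[a,b]$ and is not slow. Hence $R'\ge K/D=2D$ on the branch. This remains true for smaller nice intervals containing $[a,b]$.

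Let $(b,v')$ be the right central branch, if there is one, and let $(y,v)$ be its image. If $y<b$, there is again a fixed point, and $R'(b+)\ge2D$. If $y\ge b$, then $R(z)>z$ on $(b,v']$, since no interval $(b,z)$ is a homterval. In particular $v'<v$.

If $y>b$, replace $U$ by the nice interval $(u,v')$. Each new central branch is an old one followed by non-central branches from $(v',v)$. So neither $R'(a-)$ nor $R'(b+)$ decreases, and $R'(b+)$ at least doubles if $y\ge v'$. The case $y<v'$ occurs only finitely many times in a row, since $R(z)>z$ on $[b,v']$. After finitely many replacements, therefore, the right central branch is absent, or fixes $b+$, or has $R'(b+)\ge2D$. These alternatives persist when we treat the left side in the same way.

We obtain $U$ such that $R'\ge2$ on every branch, except possibly on a central branch fixing $b+$ or $a-$. Suppose that $(b,v')$ is exceptional. A typical point of it lands after $k$ returns in a non-central branch $J\subset(v',v)$. The corresponding preimage $T$ of $J$ is mapped onto $U$ by $R^{k+1}$, with distortion at most $D^2$. The fixed point in $\overline T$ has an orbit which avoids $[a,b]$ and is not slow. So $(R^{k+1})'\ge K/D^2=2$ on $T$. The left side is similar.

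Thus a typical orbit is cut into blocks of derivative at least $2$, each with one visit to a non-exceptional branch. Hence $\lambda(\mu)>0$.
\end{proof}

For the rest of this section, assume that no one-sided neighbourhood of $c$ is a homterval. Let $P$ be a slow orbit of period $m\ge2$, and let $(p_0,q_0)$ be the component of $I\setminus P$ containing $c$. This interval is nice and has branches $(p_0,t)$ and $(t',q_0)$ with return time $m$. We have $f^m(t-)>t$: this follows from Lemma \ref{nice} if $t<c$, and from our assumption if $t=c$. Likewise $f^m(t'+)<t'$.

Let $p$ be the largest fixed point of $f^m$ in $[p_0,t)$, and let $q$ be the smallest one in $(t',q_0]$. We call the nice interval $U=(p,q)$ the {\em window} of $P$. Let $J_p,J_q$ be its branches ending at $p,q$, and put $g=R|_{J_p}$ and $h=R|_{J_q}$. Both maps equal $f^m$, and
\begin{equation}\label{win}
g(x)>x,\qquad h(x)<x,\qquad D^{-1}\le g',h'\le C.
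\end{equation}
If $J_p$ is central then $g(c-)>c$, and otherwise $|J_p|\ge|U|/C$. The analogous statements hold for $J_q$. The window is {\em closed} if $J_p$ and $J_q$ are both central.

\begin{lemma}\label{shrink}
The windows $U_n=(p_n,q_n)$ of slow orbits with periods $m_n\to\infty$ shrink to $c$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $m_n$ increases, $p_n$ converges, and $q_n\to q_\infty>c$. For large $n$ the branch $J_{q_n}$ is not central, since $(c,q_\infty)$ is not a homterval. So $|J_{q_n}|\ge|U_n|/C$, and these branches contain a fixed interval $T$. The interval $f^{m_n}(T)\subset U_n$ has length at least $|T|/D$, so it meets $U_{n+1}$ for large $n$. But the return time of $T$ to $U_{n+1}$ is $m_{n+1}>m_n$.
\end{proof}

\subsection{Sets on which $f$ is injective}

\begin{lemma}\label{inj}
There is $\delta_0=\delta_0(L)>0$ with the following property. Let $U$ be a window. Let $A$ be a forward invariant set on which $f$ is injective, and all of whose points enter $U$. If $U$ is closed, assume also that these points are recurrent. Then $e(U)\ge\delta_0$.
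\end{lemma}

\begin{proof}
The map $R$ is defined and injective on $A\cap U$. Put $\eps=e(U)$.

Suppose first that $U$ is closed and, say, $c-p\ge|U|/2$. Put $\alpha=h(c+)$. The interval $[\alpha,g(c-)]$ is invariant under $R$ and absorbs all orbits in $U$, so it contains $A\cap U$. Hence $\alpha-p\le\eps|U|$. The sets $g(A\cap J_p)$ and $h(A\cap J_q)$ are disjoint, and each misses at most $C\eps|U|$ of $(\alpha,c)$. Therefore $1/2\le(1+2C)\eps$.

Now suppose that $J_q=(x_0,q)$ is not central. We claim that
\begin{equation}\label{low}
e(T)\ge\delta_1:=(2CD^2)^{-1}
\end{equation}
for every branch $T\ne J_q$ with an image of the form $T'=(y,q)$. Indeed, $T''=h^{-1}(T')$ lies in $T'$ and $|T''|\ge|T'|/C$. So $e(T'')\le CDe(T)$ by \eqref{push}. The disjoint sets $R(A\cap T)$ and $h(A\cap T'')$ miss proportions at most $De(T)$ and $CD^2e(T)$ of $T'$. These proportions add up to at least $1$, which proves \eqref{low}.

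If $J_p$ is not central, \eqref{low} applies to it and gives $\eps\ge\delta_1/C$. So let $J_p=(p,c)$, and put $X=(p,x_0)$. The intervals $X_k=h^{-k}(X)$, $k\ge1$, partition $J_q$ up to a countable set, and $e(J_q)\le C\eps$. Thus $e(X_k)\le C\eps$ for some $k$. By \eqref{push}, the set $B=h^k(A\cap X_k)\subset h(A\cap J_q)$ misses at most $CD\eps|X|$ of $X$. So does $A$.

All branches in $(c,x_0)$ satisfy \eqref{low}, whence $\delta_1(x_0-c)\le CD\eps|X|$. The set $g(A\cap J_p)$ misses at most $C^2D\eps|X|$ of $(p,c)$ and is disjoint from $B$. Hence $c-p\le(C^2D+CD)\eps|X|$. Adding the two bounds gives
$$1\le(CD/\delta_1+C^2D+CD)\,\eps.\qedhere$$
\end{proof}

\section{Existence of an acim}

In \S\S4.1--4.4, $f$ is transitive and $f(0)<f(1)$. The main step is the following.

\begin{proposition}\label{main}
Let $P_n$ be slow orbits with periods tending to infinity, and let $U_n$ be their windows. For all large $n$, every ergodic measure $\mu$ with $\mu(U_n)>0$ and $\mu(\{c\})=0$ has $\lambda(\mu)>0$.
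\end{proposition}

We first show that the return maps to $U_n$ are almost linear. We then distinguish two cases, according to the multiplier of $P_n$.

\subsection{Decay of the distortion}

There is no homterval, so both endpoints of $U_n$ belong to $P_n$. By Lemma \ref{shrink}, $U_n$ shrinks to $c$.

Call an interval $N\ni c$ a {\em trap} if each half of $N\setminus\{c\}$ is mapped into $N$ by an iterate continuous on it. The orbit of a trap is a dense finite union of intervals, so every periodic orbit meets $\overline N$. Since $P_1$ avoids $\overline{U_n}$ for large $n$, such a $U_n$ contains no trap. In particular it is not closed.

The {\em tower} over a branch $J$ with return time $r$ is $\bigcup_{i<r}f^i(J)$. Let $M_n$ be the supremum of the Lebesgue measures of the towers over the branches of $U_n$.

\begin{lemma}\label{decay}
$M_n\to0$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, the $U_n$ are nested and have towers $E_n$ whose indicators converge weak-$*$ in $L^\infty$ to some $\phi\ne0$. The map $f$ is injective on $E_n$, and $f(E_n)\subset E_n\cup U_n$. So
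$$\sum_{f(y)=x}{\bf 1}_{E_n}(y)\le{\bf 1}_{E_n}(x)+{\bf 1}_{U_n}(x).$$
Passing to the limit, we get $\sum_{f(y)=x}\phi(y)\le\phi(x)$ almost everywhere.

After removal of a null set, $A=\{\phi>\|\phi\|_\infty/2\}$ is therefore forward invariant, and $f$ is injective on it. All points of $E_k$ enter $U_n$ when $k\ge n$. So we may assume that all points of $A$ enter every $U_n$. Since $|A|>0$, Lemma \ref{dense} gives $e(U_n)\to0$. This contradicts Lemma \ref{inj}.
\end{proof}

Fix $\delta=1/(8D^3)$. Take $n$ large, write $U=U_n=(p,q)$, and let $\mu$ be as in Proposition \ref{main}. By \eqref{dist}, each branch has distortion at most $e^\eps$, where $\eps=LM_n$ is as small as we wish.

\subsection{Proof of Proposition \ref{main} when the multiplier exceeds $1+\delta/2$}

Here $g',h'\ge1+\delta/4$. For $x$ in a branch to the right of $c$, put
$$\Gamma(x)=R'(x)\,\frac{q-x}{q-R(x)}.$$
Suppose that this branch is $(s,t)\ne J_q$. Then $J_q$ is not central, so $q-t\ge|U|/C$. Since $R(t-)=q$,
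$$\Gamma(x)\ge e^{-\eps}\,\frac{q-x}{t-x}\ge e^{-\eps}(1+1/C).$$

Next consider a run $x,\dots,h^{k-1}(x)$ in $J_q$. The distortion of $h$ on an interval $T\subset J_q$ is at most $\exp(D\eps|T|/|J_q|)$, by \eqref{dist}. The lengths of the intervals $h^i(x,q)$ grow by a factor at least $1+\delta/4$ at each step. So $h^k$ has distortion at most $e^{\eps'}$ on $(x,q)$, where $\eps'=D\eps(1+4/\delta)$. Hence the product of $\Gamma$ along the run is at least $e^{-\eps'}$. For large $n$,
$$(1+1/C)e^{-\eps-2\eps'}\ge\sigma:=1+\min\{1/(2C),\delta/4\}.$$

Let $x_1,\dots,x_k\in(c,q)$ and $x_{k+1}\in(p,c)$ be consecutive points of an $R$-orbit. Then
$$(R^k)'(x_1)=\frac{q-x_{k+1}}{q-x_1}\prod_{i\le k}\Gamma(x_i)\ge\prod_{i\le k}\Gamma(x_i).$$
If $j\ge1$ of the points $x_1,\dots,x_k$ lie outside $J_q$, there are at most $2j$ runs, and the product is at least $\sigma^j$. If $j=0$, then $(R^k)'(x_1)\ge1+\delta/4$ directly. The same holds with the sides exchanged. So if $\mu$ charges both halves of $U$, we cut a typical orbit at each change of side and obtain $\lambda(\mu)>0$.

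If $\mu$ charges only the right half, it charges $Y=(c,q)\setminus J_q$. Cut at the visits to $Y$. The product of $\Gamma$ along each block is at least $\sigma$. The ratios $(q-R(x))/(q-x)$ telescope, and $q-x\ge|U|/C$ on $Y$. Again $\lambda(\mu)>0$. The left half is symmetric.

\subsection{Proof of Proposition \ref{main} when the multiplier is at most $1+\delta/2$}

Here $|g'-1|\le\delta$ and $|h'-1|\le\delta$. The window is not closed, so we may assume that $J_q=(x_0,q)$ is not central. It then covers more than half of $U$. Since $J_p$ cannot do the same, $J_p=(p,c)$. Put
$$\beta=g(c-),\qquad W=(c,\beta),\qquad X=(p,x_0).$$
We have $|W|\le\delta(c-p)$ and $|X|\le\delta|J_q|$.

{\em Step 1: the first return map to $X$ has derivative at least $1/(D^2\delta)$ on $(c,x_0)$.} Let $x\in(c,x_0)$ and $z=R(x)$. Lemma \ref{nice} gives $R'(x)\ge(q-z)/(D|X|)$. If $z\in X$, then $q-z\ge|J_q|$ and we are done. Otherwise $z\in X_k=h^{-k}(X)$ for some $k\geq1$. This interval has the form $(h(z_1),z_1)$, so $|X_k|\le\delta(q-z_1)\le\delta(q-z)$. Hence $(h^k)'(z)\ge|X|/(D\delta(q-z))$, and the claim follows.

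Points of $J_q$ eventually enter $X$, so $\mu(X)>0$. If $\mu(p,c)=0$, Step 1 gives $\lambda(\mu)>0$. Assume from now on that $\mu(p,c)>0$.

{\em Step 2: the passage through $(p,c)$.} A typical $z\in(p,c)$ lies in an interval $Z=g^{-k}(W)=(z_0,g(z_0))$. Put $\omega=\min\{z-p,c-z\}$. Compare $|Z|=g(z_0)-z_0$ with the values of $g(x)-x$ at $p$ and at $c$. This gives $|Z|\le\delta(z-p)$ and $|Z|\le|W|+\delta(c-z+|Z|)$. Thus
\begin{equation}\label{pass}
(g^k)'(z)\ge\frac{|W|}{D|Z|},\qquad |Z|\le\delta(z-p),\qquad |Z|\le2(|W|+\delta\omega).
\end{equation}

{\em Step 3: blocks.} Cut a typical orbit whenever it passes from $(p,c)$ to $W$. A block starts at some $x\in W$, first enters $(p,c)$ at a point $z=F(x)$, and ends with the passage of Step 2. We show that its derivative is at least $2$.

If $x>x_0$, then $h(x)-p\le2|W|<c-p$, so $z=h(x)$. By \eqref{pass}, the derivative along the block is at least $1/(4D\delta)\ge2$.

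If $x<x_0$, the orbit from $x$ to $z$ consists of returns of the kind in Step 1. Let $x'$ be its last point in $W\cap X$. Then $F'(x)\ge F'(x')\ge1/(D^2\delta)$. Write $z=f^j(x')$, and let $T\ni x'$ be the maximal open interval in $W$ such that
$$f^i(T)\cap[p,c]=\emptyset\quad(0<i<j),\qquad f^j(T)\subset(p,c).$$

We claim that $p$ or $c$ is an endpoint of $f^j(T)$. Suppose not. The right endpoint of $T$ cannot be mapped to $p$ before time $j$, because $P_n$ avoids $U$. So by maximality this endpoint is $\beta$. Also $x_0\notin T$, since $x_0$ never returns to $U$. Hence $\beta\le x_0$ and $W\subset X$. Maximality on the left gives $f^i(T)=(c,t)$ for some $0\le i<j$. If $i=0$, then $T=W$. If $i>0$, then $f^i(x')\notin W$ by the choice of $x'$, so $f^i(T)\supset W$. In both cases $f^{j-i}$ maps $W$ continuously into $(p,c)$. Thus $(p,\beta)$ is a trap, a contradiction.

The claim gives $F'(x')\ge\omega/(D|W|)$. Averaging the two lower bounds,
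$$F'(x)\ge\frac{|W|+\delta\omega}{2D^2\delta|W|}.$$
By \eqref{pass}, the derivative along the block is at least $1/(4D^3\delta)=2$. This proves Proposition \ref{main}. \qed

\subsection{Proof of Theorem B}

Suppose that $\mu$ is non-atomic and ergodic, with $\lambda(\mu)\le0$. In case (ii) of Lemma \ref{alt}, Lemma \ref{rot} and transitivity give $S=I$. Then $a=b=c$, and the towers over $(u,c)$ and $(c,v)$ cover $I$ up to a finite set. The map $f$ is injective on their union, because the return map is injective. This contradicts $f(0)<f(1)$. In case (i), Lemma \ref{slow} gives slow orbits of unbounded period. Their windows contain the hole, so they are charged by $\mu$. This contradicts Proposition \ref{main}.

If there were infinitely many neutral orbits, we could take them as the $P_n$. For $k$ much larger than $n$, the orbit $P_k$ meets $U_n$, again contradicting Proposition \ref{main}.

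(b)$\Rightarrow$(c). Split $c$ and each of its preimages into two points. Then $f$ and $\log f'$ become continuous on a compact metric space. If (c) fails, there are points $x_n$ with $(f^n)'(x_n)\le1$. A limit of the averages along their orbits is an invariant measure with exponent at most $0$, and so is one of its ergodic components. This component must be a periodic orbit, which is neutral by Lemma \ref{trans}(1).

(c)$\Rightarrow$(a) is (F3).

(a)$\Rightarrow$(b). Periodic points are countable. By Lemma \ref{comp}, the first part of the theorem and (F2), almost every ergodic component $\nu$ of an acim has a density $\varrho$ bounded away from zero on an interval. Since $\varrho(f(x))\ge\varrho(x)/f'(x)$, Lemma \ref{trans}(3) shows that $\varrho$ is bounded away from zero on $I$. In particular all these components are equivalent, so the acim is unique.

Suppose that $p+$ is neutral of period $m$; the case of $p-$ is symmetric. To the right of $p$ we have $x<f^m(x)\le x+C_1(x-p)^2$ for some $C_1$. So the successive preimages $p+t_k$ under this branch of a nearby point satisfy $1/t_{k+1}\le1/t_k+C_1$. Hence $\sum t_k=\infty$. The additional preimage given by Lemma \ref{trans}(2) yields a constant $C_2>0$ with
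$$\nu(p,p+t_k)\ge\nu(p,p+t_{k+1})+C_2t_k.$$
Summing over $k$ contradicts the finiteness of $\nu$. Finally, bounded variation of the density follows from (F3) and uniqueness. \qed

\subsection{Proof of Theorem A}

In case (1), some set $\{f^m={\rm id}\}$ has positive measure. Averaging the first $m$ images of Lebesgue measure on this set gives an acim. In case (2) the conjugacy gives an acim of $\tilde f$, and in case (3) Theorem B does. Spreading it along the two towers gives an acim of $f$ with no mass on periodic points. Its entropy is zero in case (2) and positive in case (3).

Conversely, let $\nu$ be an acim with no mass on periodic points. Every acim is of this kind if (1) fails.

{\em Step 1: the support of almost every component $\mu_x$ contains an interval.} Suppose not, and restrict $\nu$ to the invariant set where this fails. By Lemma \ref{comp} and (F2), $h(\mu_x)=\lambda(\mu_x)=0$ there. By Lemma \ref{rot}, these components satisfy (i). By (F1), there is a forward invariant set $A$ of full measure on which $f$ is injective. We may assume that every $x\in A$ is recurrent, satisfies the conclusions of Lemma \ref{comp}, and has an orbit which avoids the hole of $\mu_x$ but enters all its neighbourhoods. Note that $|A|>0$.

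If the holes are nontrivial for a set of $x$ of positive measure, restrict further so that they all contain one open interval $B$. Then $A\cap B=\emptyset$. Take a density point $x\in A$ and nice intervals $U_n$ shrinking to its hole. Lemma \ref{dense} gives $e(U_n)\to0$, although $B\subset U_n$. This is a contradiction.

So we may assume that all the holes equal $\{c\}$. Then no one-sided neighbourhood of $c$ is a homterval. Lemmas \ref{slow} and \ref{shrink} give windows $U_n$ shrinking to $c$. Lemma \ref{dense} gives $e(U_n)\to0$, contrary to Lemma \ref{inj}.

{\em Step 2: the renormalization.} Let $\mu$ be a non-atomic component whose support $S$ contains an interval. This interval is not a homterval, so the interior of $S$ has a component $(u,v)\ni c$. Each of $(u,c)$ and $(c,v)$ has a first image meeting $(u,v)$, and that image lies in $(u,v)$. Thus the first return map $\tilde f$ has two branches. It is transitive, because it preserves an ergodic measure of full support.

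If $\tilde f(c-)<v$, then for $y$ near $v$ the preimage of $(y,v)$ is an interval $(y',v)$ of the same measure. So $y'=y$, which is impossible. Hence $\tilde f(c-)=v$, and similarly $\tilde f(c+)=u$. So $\tilde f$ is a renormalization, and it belongs to $\cL$ after rescaling. Transitivity gives $\tilde f(u)\le\tilde f(v)$.

The set $S$ is the closure of the orbit of any small neighbourhood of $c$. Hence $S$ and $\tilde f$ depend neither on the component nor on $\nu$. The measure $\nu$ is determined by its normalized restriction to $(u,v)$, which is an acim of $\tilde f$.

If $\tilde f(u)<\tilde f(v)$, Theorem B gives (3) and uniqueness. If $\tilde f(u)=\tilde f(v)$, then $\tilde f$ is a transitive circle homeomorphism. It is uniquely ergodic, and $y\mapsto\nu(u,y)/\nu(u,v)$ conjugates it to an irrational rotation. This gives (2) and uniqueness. Uniqueness and the values of the entropy show that (2) and (3) cannot both hold. \qed

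\section{A piecewise linear Lorenz map without acim}

We obtain the map of Theorem C as a limit of maps with attracting periodic orbits. This way of destroying an acim goes back to Johnson \cite{J} and to Hofbauer and Keller \cite{HK}, who used it for quadratic maps.

\subsection{Special parameters}

Put
$$F_0(x)=\min\{4x+13/4,\ x/4+1\},\qquad F_1(x)=x-\gamma.$$
For $\theta=(c,\gamma)$ near $(0,1)$, define $f=f_\theta$ on the real line by $F_0$ to the left of $c$ and by $F_1$ to the right of $c$. It is a Lorenz map of $I_\theta=[c-\gamma,F_0(c)]$. Its values at the left and right endpoints are near $-3/4$ and $0$. A {\em word} is a composition of $F_0$ and $F_1$. Every word is increasing and concave in $x$, and nonincreasing in $\gamma$.

\begin{lemma}\label{concave}
Every homterval extends to the right to a homterval $T$ with the following property. For each $\tau>0$, some $f^n(T)$ lies to the left of $c$, at distance at most $\tau|f^n(T)|$ from it.
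\end{lemma}

\begin{proof}
Take $T=(s,t)$ with $t$ maximal, and let $n$ be the first time that the image of $(s,t+\tau|T|)$ contains $c$. By concavity, the image of $[t,t+\tau|T|)$ has length at most $\tau|f^n(T)|$.
\end{proof}

Call $\theta$ {\em special} if there are $p<c$ and words $G,H$, of lengths $m,r$, such that:
\begin{enumerate}
\item[(S1)] $f^m=G$ on $[p,c)$, the intermediate images of $[p,c]$ avoid $c$, and on a neighbourhood of $[p,c]$,
$$G(x)=\min\{p+4(x-p),\ c+(x-c)/4\};$$
\item[(S2)] $f^r=H$ on a right neighbourhood of $c$, the points $f^i(c+)$ with $0<i\le r$ differ from $c$, $H(c)=p$, and $H$ is affine near $c$.
\end{enumerate}
The parameter $\theta_0=(0,1)$ is special, with $p=-3/4$, $G=F_1F_0$ and $H=F_0F_1$. At a special parameter no left neighbourhood of $p$ is a homterval. Otherwise, by concavity, its image under $f^{km}$ would be at least $4^k$ times as long for every $k$.

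\begin{lemma}\label{attract}
At a special parameter, Lebesgue almost every orbit converges to the periodic orbit of $c-$.
\end{lemma}

\begin{proof}
This holds for orbits which enter $(p,c)$. Let $x$ be a point whose orbit never enters $[p,c]$. No interval $(x,x+\tau)$ is a homterval, since Lemma \ref{concave} would give a homterval containing $p$. So there are $y>x$ arbitrarily close to $x$, and iterates $f^n$ continuous on $[x,y)$, with $f^n(x)<p$ and $f^n(y-)=c$. By concavity, a proportion at least $(c-p)/|I_\theta|$ of $(x,y)$ is mapped into $(p,c)$. Hence the set of such $x$ has no density point.
\end{proof}

\subsection{Perturbation of a special parameter}

Each passage through the corner of $F_0$ divides the slope by $16$. So exactly one such passage occurs in (S1), and none in (S2). Thus, for parameters near a special one, the same words describe the same iterates, and
$$G(x)=\min\{p+4(x-p),\ c^*+(x-c^*)/4\},\qquad H(x)=p+4^j(x-c^{**}).$$
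These formulas hold on fixed neighbourhoods of $[p,c]$ and of $c$, and $f^m=G$ also slightly to the left of $p$. The integer $j$ is fixed, and $p,c^*,c^{**}$ are affine functions of $\gamma$.

The word $G$ contains $F_1$, so $c^*$ strictly decreases with $\gamma$, whereas $p$ and $c^{**}$ increase. Therefore
$$\eps=c^*-c,\qquad \eta=c^{**}-c$$
are affine coordinates centred at the special parameter. Put $\Delta=c^*-p$. The corner of $G$ is at $c^*-4\Delta/5$.

\begin{lemma}\label{step}
Every neighbourhood of a special parameter contains a special parameter $\theta'$, with data $p',G',H',\Delta'$, such that at all parameters near $\theta'$:
\begin{enumerate}
\item $0<\eta<\eps<\Delta/100$ and $1.9\,\eps<\Delta'<3\eps$;
\item every left neighbourhood of $p'$ has an image containing a neighbourhood of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
An orbit of $G$ in $(p,c^*)$ uses first the slope $4$ and then the slope $1/4$. Hence, for small $s>0$,
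$$c^*-G^N(p+s)=\max_{0\le i\le N}4^{i-N}(\Delta-4^is).$$
Fix a large $k$, and put $N=2k+j$, $\kappa=4^{-k-j}\Delta$ and $G'=G^NHG$. For $x$ near $c$ write $y=c^*-x$ and $w=\eps-\eta-y/4$. Then $HG(x)=p+4^jw$. For $w>0$, replacing $i$ by $k+i$ above gives
$$c^*-G'(x)=\max_i\,(4^i\kappa-16^iw).$$
When $\kappa/20\le w\le4\kappa/5$, the maximum is attained at $i=0$ or $i=1$.

Consider the line $7\eps=4(\kappa+\eta)$ in the parameter plane, parametrized by $\eta$. Its point $\hat\theta$ with $\eta=0$ has $\eps>0$, and tends to the given special parameter as $k\to\infty$. At $\hat\theta$, for $y$ in a neighbourhood of $[\eps,3.4\eps]$,
\begin{equation}\label{new}
c^*-G'(x)=\max\{3\eps/4+y/4,\ 4y-9\eps\}.
\end{equation}
The fixed points are $c$ and $p'=c-2\eps$.

For $\eps<y\le3.4\eps$ we have $x<c<G(x)$ and $HG(x)>p$. The subsequent $G$-orbit increases to $G'(x)<c$. So $G'$ is an iterate of $f$ on this interval, and the intermediate images of its closure avoid $c$. Thus (S1) holds for $G'$ at $\hat\theta$. It also holds at nearby points of the line, because the equation of the line says precisely that $G'(c)=c$.

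We next arrange (S2). At $\hat\theta$, every left neighbourhood of $p$ has an image containing a right neighbourhood of $c$. The word $H$ maps the latter onto a right neighbourhood of $p$, which contains $G^{-i}(p')$ for large $i$. So there is $z<p$, close to $p$, whose orbit reaches $p'$ without meeting $c$. It continues to a point $z(\theta)$ with the same property for $\theta$ near $\hat\theta$.

Since $H(c)=p-4^j\eta$, the orbit of $c+$ reaches $p'$ whenever
$$4^j\eta=4^{-i}(p-z(\theta))\quad\text{for some }i\ge0.$$
For large $i$, the intermediate value theorem gives a solution $\theta'$ on the line with $\eta>0$ as small as we wish. At $\theta'$ the corner of $F_0$ lies in an image of $(p',c)$, so its orbit never reaches $p'$. Hence the orbit of $c+$ avoids the corner, and (S2) holds.

Assertion (1) follows because $\Delta'=2\eps$ at $\hat\theta$. For (2), formula \eqref{new} shows that, near $\hat\theta$, some iterate of any left neighbourhood of $p'$ covers $\{3.1\eps<y<4.5\eps\}$. This interval contains the point $y=4(\eps-\eta)$. It is mapped by $G$ to $c^{**}>c$, and then by $H$ to $p$.
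\end{proof}

\subsection{Proof of Theorem C}

Starting from $\theta_0$, apply Lemma \ref{step} repeatedly. We obtain special parameters $\theta_n$ and small nested closed discs $\Theta_n$ centred at them. We choose the discs so that the formulas of stage $n$ hold on $\Theta_n$, and the conclusions of Lemma \ref{step} for stages $n$ and $n+1$ hold on $\Theta_{n+1}$.

By Lemma \ref{attract}, for $n\ge1$ there are an open set $Y_n$ and a time $k_n$ such that, at $\theta_n$,
\begin{equation}\label{conc}
|Y_n|<1/n,\qquad |I_\theta\setminus f_\theta^{-k_n}(Y_n)|<1/n.
\end{equation}
For almost every $x$, the point $f_\theta^{k_n}(x)$ is continuous in $\theta$ at $\theta_n$. So we may also require \eqref{conc} on $\Theta_n$. Let $f=f_\theta$ with $\theta\in\bigcap_n\Theta_n$.

{\em There is no acim.} By \eqref{conc}, an acim $\nu$ would satisfy $\nu(Y_n)=\nu(f^{-k_n}(Y_n))\to1$, although $|Y_n|\to0$.

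{\em There is no homterval.} Stage $n$ provides the preimages $G_n^{-i}(c)=c-(4^i-1)\eps_n$ of $c$, for all $i\ge1$ with $4^i\eps_n\le4\Delta_n/5$. Consecutive distances from $c$ have ratio at most $5$. For $n\geq1$ the largest distance is at least $0.19\Delta_n\ge0.36\,\eps_{n-1}$, while the smallest one at stage $n-1$ is $3\eps_{n-1}$. Also $\eps_n\to0$. Thus $(c-s,c-s/10)$ contains a preimage of $c$ for every small $s$. By Lemma \ref{concave} there can be no homterval. All slopes are powers of $4$, so every multiplier is at least $4$.

{\em The map is transitive.} Every interval has an image containing a neighbourhood of $c$, and so a neighbourhood of $p_n$ for large $n$. By Lemma \ref{step}(2), a further image contains a neighbourhood of $p_0$. Iterates of $G_0=F_1F_0$ expand its left half onto $(c-\gamma,p_0)$. Since $\eta_0>0$, we have $F_0(c-\gamma)<p_0$, so the next image contains $[p_0,c]$. The image of $(c-\gamma,c)$ contains $(c,F_0(c))$. Hence the orbit of every interval is dense in $I_\theta$.

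Rescaling $I_\theta$ to $[0,1]$ completes the proof. \qed

\end{document}
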